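\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\db}[1]{\llbracket #1 \rrbracket}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
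\theoremstyle{plain}
\numberwithin{equation}{subsection}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[Adic eigenvarieties from traces]{Equidimensional adic eigenvarieties
from traces in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Gulotta proved that Urban's eigenvariety for a reductive group with discrete
series extends over the characteristic $p$ boundary of weight space, and that
the extension is equidimensional and is finite and surjective over the spectral
variety. We give a short proof in which all cohomology and all spectral theory
stay in characteristic zero. The extension is the quotient of the Hecke algebra
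by the radical of a bilinear form whose values are entire series with bounded
coefficients. Cuspidal traces are interpolated by generic interior cohomology,
so no Eisenstein contribution has to be computed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of results}

Eigenvarieties arrange finite slope systems of Hecke eigenvalues into $p$-adic
families. The first example was the eigencurve of Coleman and Mazur
\cite{CM98}. Using the overconvergent cohomology of Ash and Stevens
\cite{AS08}, Urban \cite{Urb11} built an equidimensional eigenvariety for
groups with discrete series, and Hansen \cite{Han17} treated more general
groups.

These spaces live over $\Qp$. Following an idea of Coleman, Andreatta, Iovita,
and Pilloni \cite{AIP18} added points of characteristic $p$ to the eigencurve;
see also Liu, Wan, and Xiao \cite{LWX17}. Gulotta \cite{Gul19} did the same for
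Urban's eigenvariety, and Johansson and Newton \cite{JN19a,JN19b} for Hansen's.
Each of these works first constructs automorphic forms over rings in which $p$
is not invertible. We will show that Gulotta's theorem can be proved without
such forms.

Let $G$ be a connected reductive group over $\QQ$ with center $Z_G$. Assume that
$G$ is quasisplit at $p$ and that $G(\RR)$ has discrete series. Fix a Borel pair
$(B,T)$ over $\Qp$, a compatible Iwahori subgroup $I$, and a neat level
$K=K^pI$. Put $T_0=T(\Qp)\cap I$, and let $T'$ be its quotient by the closure of
$Z_G(\QQ)G(\RR)^+K^p\cap T_0$. The weight space is
\[ \WW=\Spa(\Lambda,\Lambda)^{\an},\qquad \Lambda=\Zp\db{T'}. \]

\begin{thm}[Theorem \ref{thm:main}]
Urban's reduced eigenvariety is the locus $p\neq0$ in a reduced adic space $\EE$
over $\WW$. The space $\EE$ is equidimensional of dimension $\dim T'$, and its
map to the spectral variety $\ZC\subset\WW\times\Aone$ is finite and surjective.
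\end{thm}

This is \cite[Theorems 1.1.3 and 7.4.2]{Gul19}, under the same hypotheses. From
the theory of overconvergent cohomology we use only slope decompositions over
$\Qp$-affinoids and the control theorem, as stated in section \ref{sub:recall}.
We do not use the results of \cite{Gul19} or \cite{JN19a}. Nor do we use Urban's
positivity and equidimensionality theorems
\cite[Theorems 4.7.3 and 5.3.7]{Urb11}, on which Gulotta's proof relies.

The earlier constructions yield more than this theorem. In particular, we do not
recover Gulotta's distribution modules in characteristic $p$, or his formula for
the cuspidal Fredholm series in terms of Levi subgroups; see also Remark
\ref{rmk:torsion}.

\subsection{Summary of the argument and outline of the paper}

Let $\HH$ be the Hecke algebra and let $u\in\HH$ be the analogue of $U_p$.
Urban's eigenvariety is attached to the $p$-adic interpolation $\tau$ of the
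traces of $u\HH$ on cuspidal cohomology. Urban obtains $\tau$ by subtracting
Eisenstein terms from an Euler characteristic, and he then proves that the
resulting multiplicities are nonnegative. Gulotta corrects an error in the
Eisenstein analysis. To reach the boundary, he develops locally analytic
distributions over Tate $\Zp$-algebras, applies spectral theory over these
rings, and replaces pseudocharacters by ratios of Chenevier determinants.

We replace these steps by two observations. The first is that $\tau$ is the
trace on interior overconvergent cohomology at the \emph{generic} point of a
family of weights. With this definition, the multiplicities are nonnegative from
the start.

The second concerns the Fredholm series $P$ of $u$ and the series
\[ N_f(X)=P(X)\sum_{j\ge0}\tau(fu^{j+1})X^j\qquad(f\in\HH). \]
They are entire in characteristic zero and have bounded coefficients. Up to a
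constant factor, they therefore converge over the boundary as well. So
$(f,g)\mapsto N_{fg}$ gives a bilinear form on all of $\ZC$, and we take
$\OO_\EE$ to be $\HH\otimes\OO_\ZC$ modulo its radical. Coherence of this
quotient follows from coherence in characteristic zero.

Section \ref{sec:adic} contains two lemmas on adic spaces. Section \ref{sec:oc}
defines the generic systems of eigenvalues. Section \ref{sec:series} constructs
$\tau$, $P$, and $N_f$ and compares them with cusp forms. Section
\ref{sec:eigen} constructs $\EE$.

Several ingredients come from earlier work. The local use of the radical of a
trace form is Urban's \cite[\S5.3]{Urb11}, and $N_f$ is modeled on Serre's
Fredholm resolvent \cite{Ser62}. Lemma \ref{lem:dense} is a case of
\cite[Lemma 7.2.1]{Gul19}, which we prove differently. The idea of Lemma
\ref{lem:extend} appears in the proof of \cite[Proposition 7.1.2]{Gul19}.
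(Louren\c{c}o \cite{Lou17} has much deeper extension theorems for bounded
functions, which we will not need.) The proof of Lemma \ref{lem:analytic} adapts
an argument from the factorization theory of Fredholm series
\cite[\S1.3]{CM98}, \cite[\S4]{Con99}. Wu \cite{Wu21} used interior
overconvergent cohomology to define a cuspidal eigenvariety for
$\mathrm{GSp}_{2g}$.

\section{Adic spaces and their characteristic zero subspaces}\label{sec:adic}

\subsection{Preliminaries}

All affinoids will be of the form $\Spa(R,R^+)$, where $R$ is a complete Tate
$\Zp$-algebra with a Noetherian ring of definition. We omit $R^+$ from the
notation. For such spaces, rational localizations are flat, a coherent sheaf of
algebras has a relative adic spectrum that is finite over the base, and finite
morphisms are closed \cite[\S2]{Hub94}, \cite[\S1.4, Lemma 1.7.6]{Hub96}.

We write $Y^\rig$ for the locus $p\ne0$ in $Y$. For the spaces $\WW$, $\ZC$, and
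$\EE$, it is a rigid space over $\Qp$. A \emph{rigid point} is a $\Qpb$-valued
point. A power series in $X$ is \emph{entire over $Y$} if it converges on
$Y\times\Aone$. We normalize $|p|=p^{-1}$ on $\Qpb$, and unadorned tensor
products of rings are over $\Zp$. Basic facts about $\Qp$-affinoid algebras can
be found in \cite{BGR84}.

\begin{lem}\label{lem:dense}
Let $\VV=\Spa R$, where $R$ is $p$-torsionfree. There is a rational subset $\VV'$
of $\VV$, contained in $\VV^\rig$, such that $R\to\OO(\VV')$ is injective.
\end{lem}
\begin{proof}
Let $R_0$ be a Noetherian ring of definition containing a topologically
nilpotent unit $\varpi$ of $R$. Let $\mathfrak q$ be an associated prime of $R$.
In the domain $R_0/(\mathfrak q\cap R_0)$, the element $\varpi$ is a nonzero
nonunit. Hence the fraction field has a discrete valuation that is nonnegative
on this domain and positive on $\varpi$ \cite[Tag 00PH]{Stacks}. It defines a
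point $x_{\mathfrak q}\in\VV$ with support $\mathfrak q$. There are finitely
many $\mathfrak q$, and none contains $p$. So for large $k$, the rational subset
$\VV'=\{|\varpi^k|\le|p|\}$ contains every $x_{\mathfrak q}$.

Put $R'=\OO(\VV')$ and $J=\ker(R\to R')$. Flatness gives $J\otimes_RR'=JR'=0$.
If $J\neq0$, then $J$ contains a copy of some $R/\mathfrak q$, and so
$R'/\mathfrak qR'=0$. This contradicts $x_{\mathfrak q}\in\VV'$.
\end{proof}

\subsection{Entire series on weight space}

Write $T'=\Delta\times\Zp^n$ with $\Delta$ finite of order $\delta$, so that
$\Lambda=\Zp\db{w_1,\dots,w_n}[\Delta]$. The rings of affinoids in $\WW$ are flat
over $\Lambda$, hence $p$-torsionfree. The smooth rigid space $\WW^\rig$ is the
increasing union of the affinoids
\[ \WW_m=\{|w_i|^m\le|p|\neq0\text{ for all }i\}. \]
Over a suitable finite extension of $\Qp$, each $\WW_m$ becomes a disjoint union
of closed unit polydiscs.

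\begin{lem}\label{lem:extend}
Let $F=\sum c_jX^j$ be entire over $\WW^\rig$, and suppose that $|c_j|\le1$ at
all rigid points. Then $\delta F$ lies in $\Lambda\db X$ and is entire over
$\WW$.
\end{lem}
\begin{proof}
Write $\delta c_j=\sum_{\gamma\in\Delta}c_{j,\gamma}[\gamma]$, where
$c_{j,\gamma}=\sum_\beta a_{j,\gamma,\beta}w^\beta$ is a function on the open
unit polydisc. By Fourier inversion on $\Delta$, each value of $c_{j,\gamma}$ is
a sum of values of $c_j$ multiplied by roots of unity. So
$|c_{j,\gamma}|\le1$, which means that $a_{j,\gamma,\beta}\in\Zp$.

Since $F$ is entire over $\WW_1$, there are integers $k_j\geq0$ with
$k_j/j\to\infty$ and $|c_j|\le p^{-k_j}$ on $\WW_1$. The same reasoning gives
$v_p(a_{j,\gamma,\beta})+|\beta|\ge k_j$. Hence $\delta c_j\in\mathfrak a^{k_j}$,
where $\mathfrak a=(p,w_1,\dots,w_n)$.

Now let $\Spa A\subset\WW$ be an affinoid, with ring of definition $A_0$ and
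topologically nilpotent unit $\varpi\in A_0$. By continuity, some power
$\mathfrak a^e$ maps into $\varpi A_0$. Then $\delta c_j$ maps into
$\varpi^{\lfloor k_j/e\rfloor}A_0$, so $\delta F$ is entire over $\Spa A$.
\end{proof}

\section{Overconvergent cohomology}\label{sec:oc}

\subsection{Slope decompositions}\label{sub:recall}

Let $S_G(K)$ be the locally symmetric space of level $K$, and let $2q$ be its
dimension. Let $\HH$ be the commutative $\Zp$-algebra generated by the spherical
Hecke operators at the primes $\ell\neq p$ where $K^p$ is hyperspecial and by the
operators $u_t$ for contracting $t\in T(\Qp)$. Fix a strictly contracting $t$,
and put $u=u_t$. The normalizations of $u_t$ in \cite{Urb11} and
\cite[\S4.2]{Gul19} differ by a unit of $\Lambda$, and either may be used. The
\emph{slope} of a $\Zp$-algebra homomorphism $\theta\colon\HH\to\Qpb$ is
$v_p(\theta(u))$.

Fix a finite triangulation of the Borel--Serre compactification of $S_G(K)$ in
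which the boundary is a subcomplex. Let $\UU=\Spa A$ be an open affinoid or a
rigid point of $\WW^\rig$. For large $s$, let $C^\bullet(\UU)$ be the complex of
simplicial cochains with values in the Banach module of $s$-analytic
distributions of weight $\UU$. Let $C_c^\bullet(\UU)$ be the subcomplex of
cochains that vanish on the boundary. We write $C_*^\bullet(\UU)$ for either
complex and $H_*^\bullet(\UU)$ for its cohomology. The symbol $H_!$ always
denotes the image of $H_c\to H$.

A weight $\mu$ is \emph{classical} if it is the product of a dominant algebraic
character $\mu_\alg$ and a character $\epsilon$ of finite order. We then write
$H^\bullet_*(L_\mu)$ for the classical cohomology of weight $\mu_\alg$,
nebentypus $\epsilon$, and tame level $K^p$. It carries the normalized action of
$\HH$, which preserves a lattice.

We use the following standard facts. See \cite[\S\S2.3, 3.4, 4.2--4.3]{Urb11} and
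\cite[\S\S2--3]{Han17}; the last one is \cite[Proposition 4.3.10]{Urb11}. They
come from properties of the coefficient modules, and the proofs are the same for
both kinds of support. For an account with compact supports, see
\cite[\S\S4--5]{BSW21}.

\begin{enumerate}[(A)]
\item The $C_*^\bullet(\UU)$ are bounded complexes of orthonormalizable
$A$-modules, and their unit balls are subcomplexes. The algebra $\HH$ acts on the
cohomology of these complexes and subcomplexes, compatibly with the maps between
them. The operator $u$ lifts to a compact endomorphism $\tilde u$ of
$C_*^\bullet(\UU)$. All of this is compatible with base change. The Fredholm
determinant $F$ of $\tilde u$ on $\bigoplus_i(C^i(\UU)\oplus C^i_c(\UU))$ does
not depend on $s$.
\item Let $h\in\QQ_{\geq0}$. Suppose that $F=F_1F_2$, where $F_1$ is a polynomial
with constant term $1$ and invertible leading coefficient, and $F_2$ is entire.
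Suppose that over every rigid point the zeros of $F_1$ satisfy $|X|\le p^h$ and
those of $F_2$ satisfy $|X|>p^h$. Then the kernel of
$\tilde u^{\deg F_1}F_1(1/\tilde u)$ is a topological direct summand
$C_*^\bullet(\UU)^{\le h}$ of $C_*^\bullet(\UU)$. Its terms are finite projective
$A$-modules, and it commutes with base change. Its cohomology
$H_*^\bullet(\UU)^{\le h}$ is the slope $\le h$ part of $H_*^\bullet(\UU)$, which
is an $\HH$-equivariant direct summand independent of $s$.
\item For each $h$ there is a constant $c$ with the following property. If $\mu$
is classical and $\langle\mu_\alg,\alpha^\vee\rangle\ge c$ for every simple root
$\alpha$, then the natural $\HH$-equivariant maps
$H_*^\bullet(\mu)^{\le h}\to H_*^\bullet(L_\mu)^{\le h}$ are isomorphisms.
\end{enumerate}

\begin{defn}
A \emph{chart} is a pair $(\UU,h)$, where $\UU\subset\WW^\rig$ is a connected open
affinoid over which $F$ factors as in (B).
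\end{defn}

\begin{lem}\label{lem:charts}
For each $k$, the affinoids $\UU$ that occur in a chart $(\UU,h)$ with $h\ge k$
form a basis for the topology of $\WW^\rig$.
\end{lem}
\begin{proof}
Let $x$ be a point of an affinoid in $\WW^\rig$, and write $F=\sum a_jX^j$ there.
Choose a rational $h\ge\max(k,0)$ that is not a slope of the Newton polygon of
$F$ at the rank one generalization of $x$. Then there are $d$ and a rational
$\varepsilon>0$ such that
\[ |a_j|p^{jh}\le p^{-\varepsilon}|a_d|p^{dh}\qquad(j\ne d) \]
at $x$. As $a_0=1$ and $F$ is entire, finitely many of these inequalities imply
the others, so they define a rational neighborhood of $x$. Weierstrass
preparation factors $F$ over it, and hence over every smaller affinoid.
\end{proof}

\subsection{Generic systems of eigenvalues}

Let $(\UU,h)$ be a chart with $\UU=\Spa A$. Then $A$ is a normal domain, and
\[ M_{\UU,h}=H^q_!(\UU)^{\le h} \]
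is a finite $A$-module. For $f\in\HH$, let $t_{\UU,h}(f)$ be the trace of $f$ on
$M_{\UU,h}\otimes_A\Frac A$.

\begin{prop}\label{prop:sigma}
To each rigid point $\lambda$ of $\WW$ one can attach a multiset $\Sigma_\lambda$
of finite slope homomorphisms $\HH\to\Qpb$ with the following properties. Here
$(\UU,h)$ is any chart, $\UU=\Spa A$, and $\Sigma_\lambda^{\le h}$ denotes the
part of slope at most $h$.
\begin{enumerate}
\item We have $|\theta(f)|\le1$ for all $\theta\in\Sigma_\lambda$ and $f\in\HH$.
\item For $\lambda\in\UU$, the multiset $\Sigma_\lambda^{\le h}$ has finite
cardinality independent of $\lambda$. Moreover $t_{\UU,h}(f)\in A$, and its value
at $\lambda$ is $\sum_{\theta\in\Sigma_\lambda^{\le h}}\theta(f)$.
\item Let $E_{\UU,h}$ be the set of pairs $(\lambda,\theta)$ with $\lambda\in\UU$
and $\theta\in\Sigma^{\le h}_\lambda$. Let $\TT_{\UU,h}$ be the image of
$\HH\otimes A$ in the ring of $\Qpb$-valued functions on $E_{\UU,h}$. Then
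$\TT_{\UU,h}$ is a finite torsionfree $A$-module, and its set of rigid points is
$E_{\UU,h}$.
\end{enumerate}
\end{prop}
\begin{proof}
The ring $A^\circ$ of power bounded elements is Noetherian. The cocycles in the
unit ball of $C^q(\UU)$ project to a bounded $A^\circ$-submodule of the finite
$A$-module $C^q(\UU)^{\le h}$. Their classes therefore form a finite
$A^\circ$-module, which spans $H^q(\UU)^{\le h}$ and is stable under $\HH$. So
every $f\in\HH$ acts on $M_{\UU,h}$ by an operator that is integral over
$A^\circ$.

Triangularize the action of $\HH$ on $M_{\UU,h}$ over a finite extension of
$\Frac A$, and let $A'$ be the integral closure of $A$ in that extension. It is
an affinoid domain, finite over $A$. The diagonal entries are homomorphisms
$\theta_1,\dots,\theta_d\colon\HH\to A'$ whose values are integral over
$A^\circ$. Their sum is $t_{\UU,h}$, which thus takes values in
$A'\cap\Frac A=A$. Extend $\lambda\colon A\to\Qpb$ to a point $\lambda'$ of $A'$,
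and form the multiset $\{\lambda'\theta_1,\dots,\lambda'\theta_d\}$. Its sum is
$\lambda\circ t_{\UU,h}$. By linear independence of characters, it does not
depend on the choice of $\lambda'$. Its members have slope at most $h$, by (B).

Shrinking $\UU$ is a flat base change, so it changes neither the trace nor the
multiset. Suppose that $(\UU,h')$ is also a chart, with $h'>h$ and polynomial
$F_1'$. Then $M_{\UU,h'}$ is the direct sum of $M_{\UU,h}$ and a module on which
the eigenvalues of $u$ are inverse roots of $F_1'/F_1$. So passing to $h'$ only
adds homomorphisms of slope greater than $h$. By Lemma \ref{lem:charts}, our
multisets are therefore the truncations of a single multiset $\Sigma_\lambda$,
and it satisfies (1) and (2).

An element of $A'$ is determined by its values at rigid points. Hence
$\TT_{\UU,h}$ is the image of $(\theta_i)\colon\HH\otimes A\to(A')^d$. It follows
that $\TT_{\UU,h}$ is finite and torsionfree over $A$, and that each of its rigid
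points lifts to $(A')^d$. This proves (3).
\end{proof}

\section{Cuspidal characteristic power series}\label{sec:series}

\subsection{Traces}

For $v\in u\HH$ we have $|\theta(v)|\le|\theta(u)|$, so the sum
\[ \tau(v)(\lambda)=\sum_{\theta\in\Sigma_\lambda}\theta(v) \]
converges at each rigid point $\lambda$.

\begin{lem}\label{lem:analytic}
The function $\tau(v)$ is analytic on $\WW^\rig$.
\end{lem}
\begin{proof}
Fix $m$, and let $L/\Qp$ be a finite Galois extension over which $\WW_m$ is a
disjoint union of closed unit polydiscs. Fix an integer $k\ge0$, and let $D$ be
the disc $|X|\le p^k$. Cover $\WW_m$ by finitely many charts $(\UU_i,h_i)$ with
$\UU_i\subset\WW_m$ and $h_i\ge k$. By Proposition \ref{prop:sigma}(2) and
Newton's identities, the polynomial
\[ Q_i(\lambda,X)=\prod_{\theta\in\Sigma_\lambda^{\le h_i}}(1-\theta(v)X) \]
has coefficients in $\OO(\UU_i)$. If $h_i\le h_j$, then over $\UU_i\cap\UU_j$ the
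power series $Q_j/Q_i$ is a polynomial with no zeros in $D$, as one sees at rigid
points. So the $Q_i$ define an invertible ideal on $\WW_m\times D$.

Tate algebras are factorial, so over $L$ this ideal has a generator $\Phi$. The
restriction of $\Phi$ to $X=0$ is a unit, and we may assume that
$\Phi=1-\phi_kX+\dotsb$ with $\phi_k\in\OO(\WW_m)\otimes_{\Qp}L$. For
$\lambda\in\UU_i$, the quotient $\Phi(\lambda,X)/Q_i(\lambda,X)$ is a unit on $D$
with constant term $1$. Its linear coefficient thus has absolute value less than
$p^{-k}$. The same bound holds for $\theta(v)$ if $\theta$ has slope greater than
$h_i$. Hence
\[ |\tau(v)(\lambda)-\phi_k(\lambda)|\le p^{-k}\qquad\text{for all }\lambda\in\WW_m. \]
Letting $k\to\infty$ shows that $\tau(v)\in\OO(\WW_m)\otimes_{\Qp}L$. Finally,
$\tau(v)$ is Galois equivariant because the $t_{\UU,h}(v)$ are. So it lies in
$\OO(\WW_m)$.
\end{proof}

\subsection{The series $P$ and $N_f$}

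For $f\in\HH$, define
\begin{align}
P(\lambda,X)&=\prod_{\theta\in\Sigma_\lambda}(1-\theta(u)X),\label{eq:P}\\
N_f(\lambda,X)&=\sum_{\theta\in\Sigma_\lambda}\theta(fu)
\prod_{\theta'\in\Sigma_\lambda-\{\theta\}}(1-\theta'(u)X).\label{eq:N}
\end{align}
In the last product, one copy of $\theta$ is omitted. For a chart $(\UU,h)$, let
$Q_{\UU,h}$ be the part of the product \eqref{eq:P} indexed by
$\Sigma_\lambda^{\le h}$. As above, it lies in $\OO(\UU)[X]$. Its leading
coefficient vanishes nowhere, so it is a unit.

\begin{prop}\label{prop:entire}
The series $\delta P$ and $\delta N_f$ lie in $\Lambda\db X$ and are entire over
$\WW$. For each chart $(\UU,h)$, the series $P/Q_{\UU,h}$ is entire over $\UU$.
\end{prop}
\begin{proof}
The coefficients are analytic, by Lemma \ref{lem:analytic} and the identities
\begin{equation}\label{eq:exp}
P=\exp\Bigl(-\sum_{j\ge1}\tau(u^j)\frac{X^j}{j}\Bigr),\qquad
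N_f=P\sum_{j\ge0}\tau(fu^{j+1})X^j.
\end{equation}
They are bounded by $1$, by Proposition \ref{prop:sigma}(1). Given $m$ and $k$,
cover $\WW_m$ by finitely many charts with slope bounds at least $k$. This gives
a bound $d$ for the cardinality of $\Sigma_\lambda^{\le k}$ on $\WW_m$. Expanding
\eqref{eq:P} and \eqref{eq:N}, we see that the coefficient of $X^j$ is bounded by
$p^{-k(j-d)}$ on $\WW_m$. As $k$ is arbitrary, $P$ and $N_f$ are entire over
$\WW^\rig$, and Lemma \ref{lem:extend} applies. The same estimate holds for
$P/Q_{\UU,h}$, which is a subproduct of \eqref{eq:P}.
\end{proof}

\subsection{Comparison with cusp forms}\label{sub:compare}

We now check that $\tau$ is the interpolation that defines Urban's eigenvariety.
Since $G(\RR)$ has discrete series, the cuspidal cohomology of a regular
classical weight $\mu$ is concentrated in degree $q$ and equals $H^q_!(L_\mu)$
\cite[\S5.3]{LS04}, \cite[Theorem III.5.1]{BW00}. So the traces to be
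interpolated are those on $H^q_!(L_\mu)$.

Let $\Xi$ be the root lattice of $T$ over $\Qpb$. Its elements are trivial on
$Z_G$, so they define weights. Let $\mu_0$ be a classical weight. We say that a
property holds for \emph{general $\mu$ near $\mu_0$} if there are an integer
$m\ge1$ and a nonzero power series $g$, convergent on the ball
$m\Xi\otimes_{\mathbb Z}\Zp$, such that it holds for every classical weight
$\mu=\mu_0\nu$ with $\nu\in m\Xi$ and $g(\nu)\ne0$.

Finitely many such properties can be imposed at once. Avoiding finitely many
affine hyperplanes in $\Xi$ is one of them, and hence so is the hypothesis of
(C). The $\nu$ for which $\mu_0\nu$ is dominant are dense in
$m\Xi\otimes_{\mathbb Z}\Zp$, so general weights can be found arbitrarily close
to $\mu_0$.

\begin{prop}\label{prop:interp}
Let $v\in u\HH$. Then $\tau(v)$ is the unique bounded analytic function $J$ on
$\WW^\rig$ such that, for every classical $\mu_0$ and every $k$,
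\[ \bigl|J(\mu)-\tr\bigl(v\mid H^q_!(L_\mu)\bigr)\bigr|\le p^{-k}
\quad\text{for general $\mu$ near $\mu_0$.} \]
\end{prop}
\begin{proof}
By continuity, the condition determines $J$ at all classical weights, and in
particular at the characters of finite order. By Lemma \ref{lem:extend}, $J$ lies
in $\Lambda[1/p]$. It is thus a measure on $T'$, and these values determine it.

To see that $\tau(v)$ satisfies the condition, choose a chart $(\UU,h)$ with
$\mu_0\in\UU=\Spa A$ and $h\ge k$. Call a rigid point $\lambda\in\UU$ \emph{good}
if the spaces $H^i(\lambda)^{\le h}$, $H^i_c(\lambda)^{\le h}$ (for all $i$), and
$H^q_!(\lambda)^{\le h}$ have dimensions equal to the ranks of the corresponding
$A$-modules. By generic freeness, there is a nonzero $a\in A$ such that $\lambda$
is good whenever $a(\lambda)\ne0$.

Over a local domain, a map of finite free modules whose ranks at the closed and
generic points agree has split kernel and image. At a good $\lambda$, this applies
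first to the differentials of $C_*^\bullet(\UU)^{\le h}$, and then to
$H^q_c(\UU)^{\le h}\to H^q(\UU)^{\le h}$. So $M_{\UU,h}$ is free at $\lambda$,
with fiber $H^q_!(\lambda)^{\le h}$. If $\mu$ is good and satisfies the
hypothesis of (C), we obtain
\[ \sum_{\theta\in\Sigma_\mu^{\le h}}\theta(v)=\tr\bigl(v\mid H^q_!(L_\mu)^{\le h}\bigr). \]
The terms of slope greater than $h$ contribute at most $p^{-k}$ to either trace.
It remains to show that general $\mu$ near $\mu_0$ are good. As $\Xi$ does not see
the central directions of $\WW$, we handle those by twisting.

The weights near $\mu_0$ are the $\mu_0\exp\xi$ with $\xi\in\Hom(T',\Qpb)$ small.
This vector space is spanned by the $\log\nu$ for $\nu\in\Xi$, together with the
subspace $Y$ of those $\xi$ that factor through $G^\ab=G/G^{\mathrm{der}}$. Since
$Z_G\to G^\ab$ is an isogeny, each $\xi\in Y$ kills an arithmetic subgroup of
$G^\ab(\QQ)$. By finiteness of class numbers, $\xi$ extends to a bounded
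continuous homomorphism on $G^\ab(\Af)$ that kills $G^\ab(\QQ)$ and the image of
$K^p$. For small $\xi\in Y$, we thus get a character $\chi=\exp\xi$ of $G(\Af)$
that is trivial on $G(\QQ)K^p$. Multiplication by $\chi$ identifies the local
systems of distributions of weights $\lambda$ and $\lambda\chi$, and it
multiplies $u$ by a $p$-adic unit. So if both weights lie in $\UU$, then one is
good exactly when the other is.

The Taylor series of $a$ at $\mu_0$ is nonzero. We can therefore choose $\chi$
close to $1$, and $m$ sufficiently divisible, so that $g(\nu)=a(\mu_0\nu\chi)$ is
a nonzero convergent power series on $m\Xi\otimes_{\mathbb Z}\Zp$. If
$g(\nu)\ne0$, then $\mu_0\nu\chi$ is good, and hence so is $\mu_0\nu$.
\end{proof}

This is the interpolation problem that \cite[\S4.6]{Urb11} and \cite[\S5]{Gul19}
solve by an alternating sum over Levi subgroups. Thus $\tau$ is Urban's cuspidal
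character distribution, once his sign and volume factor are removed. By
\eqref{eq:exp}, $P$ is the cuspidal Fredholm series of $u$.

We recall how an eigenvariety is attached to $\tau$ \cite[\S5.3]{Urb11}. For a
factor $Q$ of $P$ over $\Spa A$, one takes the pseudocharacter $t_Q$ that sums the
systems $\theta$ occurring in $\tau$ with $Q(\theta(u)^{-1})=0$. One divides
$\HH\otimes A$ by the ideal $\{b:t_Q(bg)=0\text{ for all }g\in\HH\}$, and one
glues the spectra of these quotients over the zero locus of $P$.

\begin{cor}\label{cor:urban}
For each chart $(\UU,h)$, the part of Urban's reduced eigenvariety above the zero
locus of $Q_{\UU,h}$ is $\Spa\TT_{\UU,h}$, with $X=u^{-1}$.
\end{cor}
\begin{proof}
For $Q=Q_{\UU,h}$ we have $t_Q=t_{\UU,h}$. By Proposition \ref{prop:sigma}(2) and
linear independence of characters, the ideal above consists of the elements that
vanish on $E_{\UU,h}$.
\end{proof}

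\section{Construction of the eigenvariety}\label{sec:eigen}

\subsection{The spectral variety}

\begin{defn}
The \emph{spectral variety} $\ZC\subset\WW\times\Aone$ is the closed subspace whose
structure sheaf is the quotient of $\OO_{\WW\times\Aone}/(\delta P)$ by its
$p$-power torsion.
\end{defn}

This sheaf is coherent, because $p$-power torsion commutes with flat base change.
The space $\ZC^\rig$ is the zero locus of $P$. In \cite[\S7.1]{Gul19}, the spectral
variety is instead the zero locus of an entire series over $\WW$ that extends $P$.
The two definitions agree.

\begin{lem}\label{lem:fredholm}
If $P$ extends to an entire series over $\WW$, then $\ZC$ is the zero locus of that
series.
\end{lem}
\begin{proof}
Extensions are unique by Lemma \ref{lem:dense}, so we denote this one by $P$ as
well. It suffices to show that $R/PR$ is $p$-torsionfree, where
$R=A\langle\varpi^kX\rangle$, $\Spa A\subset\WW$, and $\varpi\in A$ is a
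topologically nilpotent unit. The ring $R/pR$ embeds in $(A/pA)\db X$, where $P$ is
a unit. So if $px=Py$ in $R$, then $y=py'$ for some $y'\in R$, and $x=Py'$.
\end{proof}

\begin{rmk}\label{rmk:torsion}
If $p\nmid\delta$, then Proposition \ref{prop:entire} shows that $P$ extends. If
$p\mid\delta$, it only shows that $\delta P$ extends, whereas Gulotta's explicit
formula exhibits $P$ itself as a series over $\WW$. We do not reprove this
refinement, and the proof of Theorem \ref{thm:main} does not need it.
\end{rmk}

\subsection{Pieces of the eigenvariety}

Let $\VV=\Spa C$ be any open affinoid in $\ZC$. By Proposition \ref{prop:entire},
there is a $C$-linear map
\[ N\colon\HH\otimes C\to C,\qquad f\otimes c\mapsto c\cdot(\delta N_f)|_\VV. \]
We define the $C$-algebra
\[ B_\VV=(\HH\otimes C)\big/\{b: N(bg)=0\text{ for all }g\in\HH\}. \]

For a chart $(\UU,h)$, let $\ZC_{\UU,h}$ be the open subspace
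$\ZC\cap(\UU\times\{|X|\le p^h\})$. By Lemma \ref{lem:charts}, these subspaces cover
$\ZC^\rig$. The entire series $P/Q_{\UU,h}$ has no zeros with $|X|\le p^h$, while
all zeros of $Q_{\UU,h}$ satisfy this inequality. Hence
\[ \ZC_{\UU,h}=\Spa\bigl(\OO(\UU)[X]/(Q_{\UU,h})\bigr). \]

\begin{lem}\label{lem:char0}
If $\VV=\ZC_{\UU,h}$, then $B_\VV=\TT_{\UU,h}$, with $X=u^{-1}$.
\end{lem}
\begin{proof}
Write $A=\OO(\UU)$, $Q=Q_{\UU,h}$, and $C=A[X]/(Q)$. The element $u$ is a unit of
$\TT_{\UU,h}$, since it vanishes at no rigid point. So $X\mapsto u^{-1}$ defines a
surjection $\HH\otimes C\to\TT_{\UU,h}$. We write $b(\lambda,\theta)$ for the values
of the image of $b$.

Since $C$ is free over the reduced affinoid algebra $A$, an element of $C$ is zero
if and only if it is zero in every fiber
\[ \Qpb[X]/(Q(\lambda,X))=\prod_a\Qpb[X]/(1-aX)^{e_a}. \]
Here $a$ runs over the values of $\theta(u)$ on $\Sigma_\lambda^{\le h}$, and $e_a$
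is the multiplicity of $a$. Write $P(\lambda,X)=(1-aX)^{e_a}P_a(X)$, so that
$P_a(1/a)\ne0$. In the factor indexed by $a$, the terms of \eqref{eq:N} with
$\theta(u)\neq a$ vanish. The others are multiples of $(1-aX)^{e_a-1}$, on which
$X$ acts as $1/a$. So the image of $N(b)$ in this factor is
\[ \delta a\,P_a(1/a)\,(1-aX)^{e_a-1}
\sum_{\theta\in\Sigma_\lambda,\ \theta(u)=a}b(\lambda,\theta). \]
Therefore $b$ is zero in $B_\VV$ if and only if
$\sum_{\theta(u)=a}b(\lambda,\theta)\theta(g)=0$ for all $\lambda$, $a$, and
$g\in\HH$. By linear independence of characters, this holds if and only if $b$
vanishes on $E_{\UU,h}$.
\end{proof}

\subsection{Gluing}

\begin{lem}\label{lem:basechange}
Let $\VV'=\Spa C'$ be a rational subset of $\VV=\Spa C$. If $B_\VV$ is finite over
$C$, then $B_\VV\otimes_CC'\to B_{\VV'}$ is an isomorphism.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_r\in\HH$ generate $B_\VV$ as a $C$-module. Then
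$b\mapsto(N(bg_i))_i$ is an injection $B_\VV\to C^r$. By flatness,
$B_\VV\otimes_CC'\to(C')^r$ is injective too. This map factors through the
surjection $B_\VV\otimes_CC'\to B_{\VV'}$.
\end{proof}

\begin{prop}\label{prop:finite}
For every open affinoid $\VV=\Spa C$ in $\ZC$, the ring $B_\VV$ is finite over $C$,
$p$-torsionfree, and reduced.
\end{prop}
\begin{proof}
The ring $C$ is $p$-torsionfree, so we may choose $\VV'\subset\VV^\rig$ as in Lemma
\ref{lem:dense}. Cover $\VV'$ by finitely many affinoids $\VV_j=\Spa C_j$, each of
which is rational both in $\VV$ and in some $\ZC_{\UU,h}$. Then $C\to\prod_jC_j$ is
injective. By Lemmas \ref{lem:char0} and \ref{lem:basechange}, each $B_{\VV_j}$ is
finite over $C_j$. Choose $g_1,\dots,g_r\in\HH$ that generate every $B_{\VV_j}$ as a
$C_j$-module.

Suppose that $b\in\HH\otimes C$ satisfies $N(bg_i)=0$ for all $i$. For any $g\in\HH$,
the element $N(bg)$ then vanishes in every $C_j$, and hence in $C$. So
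$b\mapsto(N(bg_i))_i$ embeds $B_\VV$ in $C^r$. As $C$ is Noetherian, the first two
claims follow.

The injectivity of $C\to\prod_jC_j$ also shows that $B_\VV$ embeds in
$\prod_jB_{\VV_j}$. Each factor is a rational localization of a reduced
$\Qp$-affinoid algebra $\TT_{\UU,h}$, so it is reduced.
\end{proof}

By Lemma \ref{lem:basechange} and Proposition \ref{prop:finite}, the $B_\VV$ form a
coherent sheaf of $\OO_\ZC$-algebras. We define $\EE$ to be its relative adic
spectrum.

We measure dimension by the lengths of chains of specializations, and we call a
space equidimensional of dimension $n$ if all its nonempty open subsets have
dimension $n$ \cite[Definition 1.8.1]{Hub96}. For a rigid affinoid over a
nonarchimedean field, this dimension is the Krull dimension of its ring
\cite[\S1.8]{Hub96}.

\begin{thm}\label{thm:main}
The adic space $\EE$ is reduced, and $\EE^\rig$ is Urban's reduced eigenvariety. The
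morphism $\EE\to\ZC$ is finite and surjective, and $\EE$ is equidimensional of
dimension $n=\dim T'$.
\end{thm}
\begin{proof}
Reducedness and finiteness are Proposition \ref{prop:finite}. By Corollary
\ref{cor:urban} and Lemma \ref{lem:char0}, the space $\EE$ and Urban's eigenvariety
are defined by the same quotient of $\HH\otimes\OO_\ZC$ over each $\ZC_{\UU,h}$. So
they agree over $\ZC^\rig$.

The image of $\EE\to\ZC$ is closed. By \eqref{eq:P}, every rigid point of $\ZC$ has
the form $(\lambda,\theta(u)^{-1})$ with $\theta\in\Sigma_\lambda$, so it lies in the
image. By Lemma \ref{lem:dense}, every nonempty open subset of $\ZC$ meets
$\ZC^\rig$, and thus contains a rigid point. Hence the morphism is surjective.

Each $\TT_{\UU,h}$ is finite and torsionfree over the $n$-dimensional affinoid domain
$\OO(\UU)$. So all its irreducible components have dimension $n$, and $\EE^\rig$ is
equidimensional of dimension $n$. Every nonempty open subset of $\EE$ meets
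$\EE^\rig$, by Lemma \ref{lem:dense} and Proposition \ref{prop:finite}. It therefore
has dimension at least $n$.

Specializations in an analytic adic space preserve supports. So a chain of
specializations lies either in $\EE^\rig$ or in the locus $\EE_{p=0}$. The latter is
finite over $\WW_{p=0}\times\Aone$, and $\WW_{p=0}$ is covered by the spectra of the
$(n-1)$-dimensional affinoid algebras
\[ \Fp(\!(w_i)\!)\langle w_j/w_i: j\ne i\rangle[\Delta],\qquad 1\le i\le n. \]
Thus $\EE_{p=0}$ is locally a rigid space of dimension at most $n$, and no chain in
$\EE$ has length greater than $n$.
\end{proof}

\begin{rmk}
The space $\EE$ is the only extension of $\EE^\rig$ that is finite over $\ZC$, is
$p$-torsionfree, and has its structure sheaf generated by $\HH$ over $\OO_\ZC$.
Indeed, by Lemma \ref{lem:dense}, the ring of any such extension over $\VV=\Spa C$ is
the image of $\HH\otimes C$ in the ring of functions on the part of $\EE^\rig$ above
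$\VV$. Gulotta's space has these properties, so it coincides with $\EE$.
\end{rmk}

\end{document}
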